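\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\conv{\mathrm{conv}}
\def\aff{\mathrm{aff}}
\def\vol{\mathrm{Vol}}
\def\fcone{\mathrm{fcone}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{Ehrhart Coefficients and Volumes of Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu proved that the $k$th Ehrhart coefficient of an integral cyclic polytope is the volume of its projection to the first $k$ coordinates. She later extended this to polytopes whose faces of all dimensions up to $k$ are affinely integral. We show that the faces of dimension exactly $k$ suffice. Among integral polytopes in general position, we determine those of dimension at most $4$ that obey Liu's recursion, and we show that in every higher dimension the normal fan does not decide the matter. We also extend Konoike's magic positivity theorem from cyclic polytopes to all fully integral polytopes.
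\end{abstract}
\maketitle

\section{Introduction}
Let $P \subset \R^d$ be a convex polytope, and let $i(P,m)$ count the lattice points of $mP$. This function of $m$ is a quasi-polynomial if $P$ is rational. If $P$ is \textit{integral}, meaning that its vertices lie in $\Z^d$, it is the Ehrhart polynomial $\sum_k e_k(P)m^k$. We write $\pi_k$ for the projection to the first $k$ coordinates and $\pi$ for the projection that drops the last one. Settling a conjecture of \cite{conj}, Liu \cite{cyclic} proved that every integral cyclic $d$-polytope satisfies
\begin{equation}\label{rec}
i(P,m) = \vol(mP) + i(\pi(P),m).
\end{equation}
Its projections are again cyclic, so $e_k(P) = \vol_k(\pi_k(P))$ for all $k$. She asked which other integral polytopes behave in this way. The known answers use the following notions from \cite{higher}.

\begin{defn}
A $k$-dimensional face $F$ is {\bf generic} if $\pi_k$ is injective on $\aff(F)$. Then $\aff(F)$ is the graph of an affine map $g_F: \R^k \to \R^{d-k}$. We call $F$ {\bf affinely integral} if moreover all coefficients of $g_F$, including the constant terms, are integers.

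A polytope is in {\bf general position} if all its faces are generic. It is {\bf $k$-integral} if its faces of dimension at most $k$ are affinely integral, and {\bf fully integral} if all its faces are.
\end{defn}

Integral cyclic polytopes are fully integral, as are the lattice-face polytopes to which Liu extended her formula in \cite{latticeface, note}. The strongest result we know of is \cite[Theorem 1.3]{higher}. It says that a $k$-integral polytope has $e_j(P) = \vol_j(\pi_j(P))$ for $j \le k$, and it expresses the higher coefficients by sums over the \textit{slices}
$$P_y = \{ z \in \R^{d-k} \ | \ (y,z) \in P\}, \qquad y \in \R^k.$$
Our main theorem removes every hypothesis on the faces of dimension less than $k$, including the vertices.

\begin{thm}\label{main}
Let $P \subset \R^d$ be a rational $d$-polytope and $1 \le k \le d-1$. If every $k$-dimensional face of $P$ is affinely integral, then the coefficient of $m^k$ in $i(P,m)$ is $\vol_k(\pi_k(P))$. More precisely,
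$$i(P,m) = \vol_k(\pi_k(P))\, m^k + \sum_{j=1}^{d-k} \Big( \int_{\pi_k(P)} e_j(P_y)\,dy \Big) m^{k+j} + O(m^{k-1}).$$
\end{thm}

Here $e_j(Q) = N^{-j}e_j(NQ)$ for a rational polytope $Q$ with $NQ$ integral. The proof shows that $e_j(P_y)$ extends continuously from rational to real $y$. Among hypotheses inherited by the faces of an integral polytope, ours is the weakest possible (Corollary \ref{opt}).

For the recursion \eqref{rec}, about half of the dimensions can be ignored, while the top two cannot.

\begin{thm}\label{parity}
Let $P \subset \R^d$ be an integral $d$-polytope, $d \ge 2$.
\begin{enumerate}
\item If the facets of $P$ and its faces of even codimension are affinely integral, then \eqref{rec} holds.
\item If $P$ is in general position and \eqref{rec} holds for both $P$ and $\pi(P)$, then the faces of $P$ of codimension $1$ and $2$ are affinely integral.
\end{enumerate}
\end{thm}

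Call an integral $d$-polytope $P$ {\bf telescoping} if, like a cyclic polytope, it satisfies \eqref{rec} together with all its projections $\pi_j(P)$, $1 \le j \le d$. One would like the telescoping polytopes in general position to be exactly the fully integral ones. This turns out to be true if and only if $d \le 3$.

\begin{thm}\label{class}
Consider integral $d$-polytopes $P \subset \R^d$ in general position.
\begin{enumerate}
\item For $d \le 3$, $P$ is telescoping if and only if it is fully integral.
\item For $d = 4$, $P$ is telescoping if and only if all its faces are affinely integral, except possibly some edges $E$ for which $\pi(E)$ is not an edge of $\pi(P)$. Such exceptions occur.
\item For each $d \ge 5$ there are two such polytopes with the same normal fan, exactly one of which is telescoping.
\end{enumerate}
\end{thm}

Thus for $d \ge 5$ no condition on the directions of the faces, such as affine integrality of some of them, can be necessary and sufficient. In these dimensions the only complete criterion we obtain is arithmetic. It comes from Theorem \ref{exact}, an exact formula for the error in \eqref{rec} that holds for every real polytope in general position.

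Finally, write $i(P,m) = \sum_{i=0}^d a_i(P)\, m^i (1+m)^{d-i}$. One calls $P$ \textit{magic positive} if all $a_i(P) \ge 0$. By a theorem of Br\"and\'en \cite{branden} (see \cite[Theorem 4.19]{FH}), the $h^*$-polynomial of such a polytope has only real roots. Konoike \cite{konoike} recently proved that integral cyclic polytopes are magic positive, by averaging over zonotopes built from the moment curve. We show that the moment curve is not needed. Let $D_i = i!\sum_{s=0}^i (-1)^s/s! \ge 0$ be the derangement numbers.

\begin{thm}\label{magic}
If $P \subset \R^d$ is a $k$-integral $d$-polytope with $k \le d-1$, then
$$a_i(P) \ge \binom{d-1}{i} D_i \qquad (0 \le i \le k).$$
Every fully integral polytope is magic positive. Hence its $h^*$-polynomial is real-rooted, and its $h^*$-vector is log-concave and unimodal.
\end{thm}

To prove Theorem \ref{main} we follow \cite{higher} in combining slices with a local formula for Ehrhart coefficients. The exact volume identity used there needs the lower-dimensional faces, and we replace it by an estimate that rests on the smoothness of the volume of a slice. The one-dimensional lemma behind this estimate also gives Theorem \ref{exact}, from which we derive the converse statements. Theorem \ref{magic} follows by counting interior lattice points of the projections.

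\section{Statements and Proofs}
Throughout, $P$ is a $d$-polytope in $\R^d$, and we count $P$ among its own faces. We write $\fcone(G,P)$ for the cone of feasible directions of $P$ at a relative interior point of a face $G$. We write $\tau(z)$ for the first coordinate of a vector $z$, and $\{x\}$ for the fractional part of $x$. The Bernoulli polynomials are $B_r(x)$, and $B_r = B_r(0)$. For $k = 0$, the space $\R^0$ is a point $y$ of volume $1$ and $P_y = P$.

We use three known facts about Ehrhart coefficients.
\begin{itemize}
\item \textit{Reciprocity} \cite{macdonald}. If $P$ is integral, then $mP$ has $(-1)^d i(P,-m)$ interior lattice points.
\item \textit{Polynomiality} \cite{mcm77}. For rational polytopes $Q$ and $Q'$, the number $e_j(aQ+bQ')$ is a homogeneous polynomial of degree $j$ in the rational numbers $a,b \ge 0$. In particular, $e_1$ is additive under Minkowski sums.
\item \textit{McMullen's formula} \cite{mcm83, BV}. There is a function $\alpha$ on the rational cones of $\R^r$ such that every integral polytope $Q \subset \R^r$ satisfies $e_j(Q) = \sum_H \alpha(\fcone(H,Q)) \,\mathrm{vol}(H)$. The sum is over the $j$-faces $H$, and $\mathrm{vol}(H)$ is measured relative to the lattice parallel to $H$. By homogeneity the formula holds for rational $Q$ too.
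\end{itemize}

\begin{rem}\label{dir}
Let $F$ be a generic $k$-face of an integral polytope. Since $F$ contains a lattice point, it is affinely integral if and only if the linear part of $g_F$ has integer coefficients. This depends only on the direction of $F$.

Let $q_F$ be the least common denominator of the coefficients of $\tau \circ g_F$. If $F$ lies in an affinely integral $(k+1)$-face, then the other components of $g_F$ are integer affine functions of $x_1, \dots, x_k$ and $\tau \circ g_F$. In that case $F$ is affinely integral if and only if $q_F = 1$.
\end{rem}

\begin{defn}
Suppose $k \ge 1$ and the $k$-faces of $P$ are generic. A point $y \in \pi_k(P)$ is {\it regular} if it lies on none of the hyperplanes $\aff(\pi_k(H))$, where $H$ is a $(k-1)$-face of $P$.
\end{defn}

\begin{lem}\label{slices}
Suppose $1 \le k \le d-1$ and the $k$-faces of $P$ are generic.
\begin{enumerate}
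\item Let $G$ be a face with $\dim G \ge k$. The preimage in $G$ of a proper face of $\pi_k(G)$ is a face of dimension less than $k$, on which $\pi_k$ is injective. In particular, $G_y$ is a single point for $y \in \partial \pi_k(G)$.
\item Every vertex of $P_y$ equals $g_F(y)$ for a $k$-face $F$ with $y \in \pi_k(F)$.
\item If the $(k+1)$-faces are also generic, then $\tau$ is nonconstant on every edge of $P_y$.
\item If $y$ is regular, the $j$-faces of $P_y$ are the slices $G_y$, where $G$ runs over the $(k+j)$-faces with $y \in \pi_k(G)$. Moreover, $\fcone(G_y,P_y) = \fcone(G,P) \cap \ker \pi_k$, which does not depend on $y$.
\end{enumerate}
\end{lem}

\begin{proof}
The preimage in (i) is a face whose image has dimension less than $k$, so it contains no $k$-face. Therefore it is a proper face of some $k$-face, and $\pi_k$ is injective on it.

Each face of $P_y$ equals $G_y$ for a unique face $G$ of $P$ whose relative interior meets $\pi_k^{-1}(y)$. For this $G$ we have
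$$\dim G = \dim G_y + \dim \pi_k(G), \qquad \fcone(G_y,P_y) = \fcone(G,P) \cap \ker\pi_k.$$
So a vertex of $P_y$ lies in a $k$-face and an edge lies in a $(k+1)$-face. This gives (ii) and (iii).

If $y$ is regular and $y \in \pi_k(G)$, then $\dim G \ge k$, and $y$ is interior to $\pi_k(G)$ by (i). Hence $\pi_k^{-1}(y)$ meets the relative interior of $G$, and (iv) follows.
\end{proof}

By (i), every proper face of $\pi_k(P)$ is the image of a face of $P$ of the same dimension. It is generic, or affinely integral, whenever that face is. We will use this often.

The next lemma is a form of the Euler--Maclaurin formula. We put $x_+ = \max(x,0)$.

\begin{lem}\label{em}
Let $r \ge 2$, and suppose that the finite sum $A(t) = \sum_i c_i (t-s_i)_+^{r-1}/(r-1)!$ has compact support. Then
$$\sum_{n \in \Z} A(n) - \int_\R A(t)\,dt = -\frac{1}{r!}\sum_i c_i B_r(\{-s_i\}).$$
\end{lem}

\begin{proof}
Integration by parts gives $\int A(t) e^{-2\pi i \xi t}dt = (2\pi i \xi)^{-r} \sum_l c_l e^{-2\pi i \xi s_l}$ for $\xi \ne 0$. Now apply Poisson summation and the absolutely convergent series $B_r(\{x\}) = -r! \sum_{\xi \in \Z \setminus 0} (2\pi i \xi)^{-r} e^{2\pi i \xi x}$.
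\end{proof}

Suppose that $P$ is rational with generic $k$-faces, and let $G$ be a $(k+j)$-face. The slices $G_y$ are all parallel to one rational $j$-dimensional space. Let $\varphi_G(y)$ be the $j$-dimensional volume of $G_y$ relative to the lattice of that space. For $j = 0$, this is the indicator function of $\pi_k(G)$.

In any fixed direction, the support function of $G_y$ is a concave piecewise affine function of $y \in \pi_k(G)$. So $G_y$ varies continuously with $y \in \pi_k(G)$. By Lemma \ref{slices}(i), $\varphi_G$ is therefore continuous on all of $\R^k$ when $j \ge 1$.

For a Lipschitz function, the Riemann sum below would only be known to have error $O(m^{k+j-1})$. The gain comes from the differentiation rule for polyhedral splines (compare \cite{dBH}).

\begin{prop}\label{riemann}
If $j \ge 1$, then
$$\sum_{y \in \Z^k} m^j \varphi_G(y/m) = m^{k+j} \int_{\R^k} \varphi_G(y)\,dy + O(m^{k-1}).$$
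\end{prop}

\begin{proof}
Fix $l \in \{1, \dots, k\}$, and choose $w$ parallel to $G$ such that $\pi_k(w)$ is the $l$th unit vector. The measure $\varphi_G(y)\,dy$ is the image under $\pi_k$ of a Lebesgue measure on $G$. So for every test function $\psi$,
$$\int_{\R^k} \varphi_G \, \partial_l \psi = \int_G \partial_w (\psi \circ \pi_k).$$
By the divergence theorem, the right side is a fixed linear combination of the integrals $\int \varphi_H \psi$, where $H$ runs over the facets of $G$. Thus the distribution $\partial_l \varphi_G$ is a linear combination of the $\varphi_H$. After $j$ steps we obtain $\partial_l^j \varphi_G = \sum_F b_F \varphi_F$, with constants $b_F$ indexed by the $k$-faces of $G$.

Put $\Phi(y) = m^j \varphi_G(y/m)$. Then $\partial_l^j \Phi$ is the combination, with the same coefficients $b_F$, of the indicator functions of the polytopes $m\pi_k(F)$. Integrate $j$ times in the $l$th direction. On almost every line in that direction, $\Phi$ then has the form in Lemma \ref{em}, with $r = j+1$ and $\sum |c_i| \le 2\sum |b_F|$. Hence the sum of $\Phi$ over the integer values of $y_l$ differs from its integral in $y_l$ by at most a constant $C$, which depends neither on $m$ nor on the line. Since $\Phi$ is continuous with compact support, this bound holds on every line in the $l$th direction.

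Now replace integration by summation in one coordinate at a time. The support of $\Phi$ has diameter $O(m)$, so each of the $k$ steps costs $O(m^{k-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $j \ge 1$, define the continuous function
$$f_j = \sum_{\dim G = k+j} \alpha(\fcone(G,P) \cap \ker \pi_k)\, \varphi_G.$$
By McMullen's formula in $\R^{d-k}$ and Lemma \ref{slices}(iv), we have $e_j(P_y) = f_j(y)$ for every regular rational $y$.

We claim that this holds for every rational $y \in \pi_k(P)$. Take a connected component of the set of regular points whose closure contains $y$, and a rational point $y'$ in it. The points $y_t = (1-t)y + ty'$ with $0 < t \le 1$ lie in this component, so they all lie in the projections of the same $k$-faces $F$. The vertices $g_F(y_t)$ of $P_{y_t}$ are affine in $t$, and their cones are constant. Hence the support function of $P_{y_t}$ is affine in $t$ on $(0,1]$, and by continuity on $[0,1]$. This means that $P_{y_t} = (1-t)P_y + tP_{y'}$. By polynomiality, $e_j(P_{y_t})$ is a polynomial in the rational number $t \in [0,1]$. Letting $t \to 0$ proves the claim.

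For $y \in \Z^k \cap m\pi_k(P)$, the slice $(mP)_y = mP_{y/m}$ has vertices of the form $m\,g_F(y/m)$, and these are lattice points by hypothesis. So the slice contains $1 + \sum_{j \ge 1} m^j f_j(y/m)$ lattice points. Summing over $y$,
$$i(P,m) = i(\pi_k(P),m) + \sum_{j=1}^{d-k} \sum_{y \in \Z^k} m^j f_j(y/m).$$
The first term is $\vol_k(\pi_k(P))m^k + O(m^{k-1})$, and Proposition \ref{riemann} evaluates the others.
\end{proof}

In particular, we recover Liu's theorem that fully integral polytopes are telescoping.

\begin{cor}\label{opt}
Let $P$ be integral and $1 \le k \le d-1$. Then $e_k(G) = \vol_k(\pi_k(G))$ for all faces $G$ of $P$ if and only if all $k$-faces of $P$ are affinely integral.
\end{cor}

\begin{proof}
If $\dim G < k$, both sides vanish. If $\dim G = k$, the left side is positive. The right side is then $0$ when $G$ is not generic. Otherwise it is $e_k(G)$ times the index in $\Z^k$ of the projection of the lattice parallel to $G$. So equality holds exactly when $G$ is affinely integral.

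Suppose that all $k$-faces are affinely integral and $\dim G > k$. Then $\aff(G) \cap \Z^d$ projects onto $\Z^k$, so $x_1, \dots, x_k$ extend to a system of lattice coordinates on $\aff(G)$. Theorem \ref{main} applies in these coordinates.
\end{proof}

To prove converses, we need to know what a face that is not affinely integral contributes to the count.

\begin{defn}
Let $Q \subset \R^r$ be an $r$-polytope such that $\tau$ is nonconstant on every edge. For a vertex $v$, triangulate $\fcone(v,Q)$ without new rays, and put
$$c(v,Q) = \sum \frac{|\det(u_1, \dots, u_r)|}{\tau(u_1) \cdots \tau(u_r)}.$$
The sum is over the maximal cones of the triangulation, and $u_1, \dots, u_r$ are the generators of the cone.
\end{defn}

Brion's formula for exponential integrals \cite{brion}, \cite[Chapter 8]{barvinok} holds for arbitrary real polytopes. It says that $c(v,Q)$ is independent of the triangulation and that
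\begin{equation}\label{brion}
\int_Q e^{-z\tau(x)}dx = z^{-r} \sum_v c(v,Q)\, e^{-z\tau(v)} \qquad (z \ne 0).
\end{equation}

The following identity interpolates between volume and lattice count by means of sums of volumes of slices, which also appear in \cite{barv06, higher}. For other exact Euler--Maclaurin formulas on polytopes, see \cite{BV, KSW}.

\begin{thm}\label{exact}
Let $d \ge 2$, and let $P$ be in general position, with arbitrary real vertices. For $y \in \pi(P)$ write $P_y = [y^-, y^+]$. Then
\begin{multline*}
i(P,1) - i(\pi(P),1) - \vol(P) = -\sum_{y \in \pi(P) \cap \Z^{d-1}} \big( \{-y^-\} + \{y^+\} \big) \\
- \sum_{k=0}^{d-2} \sum_{y} \sum_{v} c(v,P_y)\, \frac{B_{d-k}(\{-\tau(v)\}) - B_{d-k}}{(d-k)!}.
\end{multline*}
In the triple sum, $y$ runs over the interior lattice points of $\pi_k(P)$, and $v$ over the vertices of $P_y$.
\end{thm}

\begin{proof}
Put $W_k = \sum_{y \in \Z^k} \vol_{d-k}(P_y)$ for $0 \le k \le d-1$, so that $W_0 = \vol(P)$. The segment $[y^-,y^+]$ contains $y^+ - y^- + 1 - \{-y^-\} - \{y^+\}$ integers. So $i(P,1) - i(\pi(P),1) - W_{d-1}$ is the first term on the right side.

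Now let $k \le d-2$ and $r = d-k$, and put $A_y(t) = \vol_{r-1}(P_{(y,t)})$. Then
$$W_{k+1} - W_k = \sum_{y \in \Z^k} \Big( \sum_{n \in \Z} A_y(n) - \int A_y(t)\,dt \Big).$$
By Lemma \ref{slices}(i), only interior points $y$ of $\pi_k(P)$ contribute. For these, Lemma \ref{slices}(iii) shows that $A_y$ is continuous and that \eqref{brion} applies to $P_y$. The left side of \eqref{brion} is the Laplace transform of $A_y$, so
$$A_y(t) = \sum_v c(v,P_y) \frac{(t - \tau(v))_+^{r-1}}{(r-1)!}.$$
Since $A_y$ has compact support, $\sum_v c(v,P_y) = 0$. Hence we may subtract $B_r$ from each Bernoulli value in Lemma \ref{em}. That lemma then identifies $W_{k+1} - W_k$ with the $k$th term of the triple sum, taken with its minus sign. Summing over $k$ finishes the proof.
\end{proof}

Call the first sum in Theorem \ref{exact} the term of index $d-1$. By Lemma \ref{slices}(ii), the term of index $k$ vanishes when the $k$-faces are affinely integral. For a $k$-face $F$, we write $c(F)$ for $c(g_F(y),P_y)$, where $y \in \pi_k(F)$ is regular. This is independent of $y$ by Lemma \ref{slices}(iv).

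\begin{prop}\label{lead}
Let $P$ be integral and in general position, let $1 \le k \le d-1$, and put $r = d-k$. Suppose that all faces of dimension greater than $k$ are affinely integral. Then the polynomial $i(P,m) - i(\pi(P),m) - \vol(mP)$ has degree at most $k$, and its coefficient of $m^k$ is
\begin{align*}
-\frac12 \sum_F (1 - q_F^{-1}) \vol_k(\pi_k(F)) & \qquad \text{if } r = 1, \\
\frac{B_r}{r!} \sum_F c(F) (1 - q_F^{-r}) \vol_k(\pi_k(F)) & \qquad \text{if } r \ge 2,
\end{align*}
where $F$ runs over the $k$-faces of $P$.
\end{prop}

\begin{proof}
Apply Theorem \ref{exact} to $mP$. The terms of index greater than $k$ vanish. Only finitely many vertex cones occur among all the slices, so each $y$ makes a bounded contribution. Hence the terms of index less than $k$ are $O(m^{k-1})$. So is the contribution to the term of index $k$ of those $y$ for which $y/m$ is not regular.

For the remaining $y$, the vertices of $(mP)_y$ are the points $m\,g_F(y/m)$ with $y \in m\pi_k(F)$. Modulo $1$, the function $y \mapsto \tau(m\,g_F(y/m))$ on $\Z^k$ has period $q_F$ in each variable. It takes every value in $q_F^{-1}\Z/\Z$ equally often. So, up to $O(m^{k-1})$, the face $F$ contributes $\vol_k(\pi_k(F))m^k$ times the average over these values. The averages are given by
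$$\frac1q \sum_{a=0}^{q-1} \frac aq = \frac{1 - q^{-1}}{2}, \qquad \frac1q \sum_{a=0}^{q-1} B_r\Big(\frac aq\Big) = q^{-r}B_r. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{parity}]
(i) Let $f(m) = i(P,m) - i(\pi(P),m)$. For $y \in \Z^{d-1} \cap m\pi(P)$, the slice $(mP)_y$ is a segment with integer endpoints. Its length $\ell(y)$ is zero exactly when $y$ is on the boundary of $m\pi(P)$. Thus $f(m) = \sum_y \ell(y)$, while $mP$ has $\ell(y) - 1$ interior lattice points over each interior $y$. So $f(m)$ is the number of interior lattice points of $mP$ plus that of $m\pi(P)$. By reciprocity, $f(m) = (-1)^d f(-m)$.

Hence $f$ has no term of degree $k$ when $d-k$ is odd, and it clearly has no constant term. If $d-k$ is even and $0 < k < d$, then Theorem \ref{main} applies to both $P$ and $\pi(P)$. It gives $e_k(P) = \vol_k(\pi_k(P)) = e_k(\pi(P))$. Only the term $\vol(P)m^d$ remains.

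(ii) Proposition \ref{lead} with $r = 1$ forces $q_F = 1$ for every facet $F$, so the facets of $P$ are affinely integral. This settles the case $d = 2$. For $d \ge 3$, the same argument applies to the facets of $\pi(P)$.

Now let $F$ be a face of codimension $2$, and let $y \in \pi_{d-2}(F)$ be regular. Then $v = g_F(y)$ is a vertex of the polygon $P_y$. If $v$ maximizes or minimizes $\tau$ on $P_y$, then a relative interior point of $\pi(F)$ lies on $\partial\pi(P)$. In this case $\pi(F)$ spans the affine hull of a facet of $\pi(P)$, so $q_F = 1$. Otherwise $\tau$ has opposite signs on the two edge directions at $v$, so $c(F) < 0$.

Therefore, in Proposition \ref{lead} with $r = 2$, every face with $q_F > 1$ gives a negative term, and the other faces give zero. By \eqref{rec}, all $q_F$ equal $1$, and Remark \ref{dir} completes the proof.
\end{proof}

We next construct the polytopes required for Theorem \ref{class}. The \textit{slope} of a generic edge is the slope of its image under $\pi_2$. The rescaling in the following lemma is a device from \cite{note}.

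\begin{lem}\label{scale}
Let $P$ be integral and in general position, and let $\Delta_N$ be the diagonal matrix with entries $1,1,N,N^2, \dots, N^{d-2}$. If $N$ is sufficiently divisible, then all faces of $\Delta_N P$ of dimension at least $2$ are affinely integral. The edges of integer slope are then affinely integral as well.
\end{lem}

\begin{proof}
For a face $F$ of dimension at least $2$, the map $\Delta_N$ multiplies each coefficient of $g_F$ by a positive power of $N$. The statement about edges follows from Remark \ref{dir}.
\end{proof}

\begin{lem}\label{simplex}
For each $n \ge 4$ there is an integral $n$-simplex $S \subset \R^n$ in general position with an edge $E$ such that:
\begin{enumerate}
\item the slope of $E$ lies in $\frac12 + \Z$, and all other edges have integer slope;
\item $\pi(E)$ is not an edge of $\pi(S)$.
\end{enumerate}
If $n \ge 5$, we may also prescribe whether one or two vertices of $S$ project under $\pi_2$ below the line through $\pi_2(E)$.
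\end{lem}

\begin{proof}
For $2 \le i \le n$ put $t_i = 2i-6$, so that $t_2, t_3, t_4$ are $-2, 0, 2$. Let $M$ be the product of the odd numbers $|t_i \pm 1|$, and let $K = M\prod_{i<j}(t_j - t_i)$. Consider the points
$$p_0 = (-1,0), \qquad p_1 = (1,M), \qquad p_i = (t_i, Kh_i) \quad (2 \le i \le n).$$
Here the $h_i$ are integers of large absolute value, chosen so that no three points are collinear. We take $h_3 < 0$, give $h_5$ (if $n \ge 5$) either sign, and take the other $h_i$ positive. The line $p_0p_1$ has slope $M/2$, and every other connecting line has integer slope. The points below $p_0p_1$ are those with $h_i < 0$.

The midpoint of $p_0p_1$ is interior to the triangle $p_2p_3p_4$. So it is a convex combination of $p_2, \dots, p_n$ with positive weights. This gives an integer affine dependence $\lambda = (\lambda_0, \dots, \lambda_n)$ with $\lambda_0, \lambda_1 > 0$ and all other entries negative.

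We add integer coordinates one at a time, viewing each coordinate as a vector in $\Z^{n+1}$. Suppose that $2 \le j \le n-2$ coordinates have been chosen, all orthogonal to $\lambda$, and that any $j+1$ of the points are affinely independent in $\R^j$. Each set of $j+2$ points carries one affine dependence up to scaling. None of these is proportional to $\lambda$, because $j+2 \le n$ and $\lambda$ has no zero entry. So we can choose $x_{j+1}$ orthogonal to $\lambda$ and to none of these dependences. Then any $j+2$ points are affinely independent in $\R^{j+1}$. Finally, choose $x_n$ not orthogonal to $\lambda$.

The result is a simplex $S$ in general position. Let $E$ be the edge over $p_0p_1$. Since $\lambda$ is still a dependence in $\R^{n-1}$, the midpoint of $\pi(E)$ is a convex combination of points of $\pi(S)$ outside $\pi(E)$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
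Part (i) follows from Theorem \ref{main} and Theorem \ref{parity}(ii).

(ii) If $P$ is telescoping, its faces of dimension $2$ and $3$ are affinely integral by Theorem \ref{parity}(ii), and $\pi(P)$ is fully integral by part (i). An edge that projects to an edge of $\pi(P)$ thus has integer slope, so it is affinely integral by Remark \ref{dir}.

Conversely, under the stated condition $\pi(P)$ is fully integral, hence telescoping, and $P$ satisfies \eqref{rec} by Theorem \ref{parity}(i). For an example with an exceptional edge, apply Lemma \ref{scale} to the simplex of Lemma \ref{simplex} with $n = 4$.

(iii) Let $n \ge 5$ be the odd one of $d$ and $d-1$. Take simplices $S_1, S_2 \subset \R^n$ as in Lemma \ref{simplex}, where $S_i$ has $i$ vertices below its special edge $E_i$.

We may replace $S_2$ by $US_2$, for any integer lower triangular matrix $U$ with $1$'s on the diagonal, without losing these properties. We claim that $U$ can be chosen so that $S_1 + US_2$ is in general position. The direction of a face of this sum is $L_1 + UL_2$, where $L_i$ is the direction of a face of $S_i$. Put $s = \min(n, \dim L_1 + \dim L_2)$. It suffices that $\pi_s(L_1 + UL_2) = \R^s$ for all pairs $L_1, L_2$. As $U$ ranges over the real matrices of the given shape, $UL_2$ ranges over all generic subspaces of its dimension, and these are dense in the Grassmannian. So each pair excludes only a proper algebraic set of matrices, and an integer $U$ exists. We rename $US_2$ as $S_2$.

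For positive integers $a$ and $b$, put
$$P_{a,b} = \begin{cases} \Delta_N(aS_1 + bS_2) & \text{if } d = n, \\ \Delta_N\big( (aS_1 + bS_2) \times \{0\} + [0,u] \big) & \text{if } d = n+1. \end{cases}$$
Here $u \in \Z^d$ has $\tau(u) = 1$, and $\pi_{k+1}(u)$ is not parallel to $\pi_{k+1}(F \times \{0\})$ for any $k$ and any $k$-face $F$ of $S_1 + S_2$. All the $P_{a,b}$ are in general position and have the same normal fan. Choose $N$ so that Lemma \ref{scale} applies to $S_1$, $S_2$ and $P_{1,1}$. By Remark \ref{dir}, it then applies to every $P_{a,b}$.

Every edge of $\pi_{n-1}(P_{a,b})$ is parallel to an edge of one of the projected summands, so it has integer slope by Lemma \ref{simplex}. Hence $\pi_{n-1}(P_{a,b})$ is fully integral. Likewise $\pi(\Delta_N S_i)$ is fully integral. If $d = n+1$, then edges have odd codimension, so $P_{a,b}$ satisfies \eqref{rec} by Theorem \ref{parity}(i). In either case, $P_{a,b}$ is telescoping if and only if $Q = \pi_n(P_{a,b})$ satisfies \eqref{rec}. By Theorem \ref{main}, this happens if and only if
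$$\varepsilon(Q) := e_1(Q) - \vol_1(\pi_1(Q)) = 0.$$

The function $\varepsilon$ is additive under Minkowski sums, and it vanishes on $[0, \pi_n(\Delta_N u)]$. So $\varepsilon(Q) = a\varepsilon_1 + b\varepsilon_2$, where $\varepsilon_i = \varepsilon(\Delta_N S_i)$. Proposition \ref{lead} with $k = 1$ gives
$$\varepsilon_i = \frac{B_{n-1}}{(n-1)!}\,(1 - 2^{1-n})\, \vol_1(\pi_1(E_i))\, c(\Delta_N E_i),$$
and $B_{n-1} \ne 0$ because $n-1$ is even.

In a regular slice of $\Delta_N S_i$, the vertex on $\Delta_N E_i$ has one edge for each of the $n-1$ vertices of $S_i$ outside $E_i$. The value of $\tau$ on that edge direction is negative exactly when the vertex projects below the line through $\pi_2(E_i)$. Therefore $c(\Delta_N E_i)$ has sign $(-1)^i$, and $\varepsilon_1, \varepsilon_2$ are nonzero rational numbers of opposite signs. Choose $a$ and $b$ with $a\varepsilon_1 + b\varepsilon_2 = 0$. Then $P_{a,b}$ is telescoping and $P_{a+1,b}$ is not.
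\end{proof}

The polytope $P_{a,b}$ just found is not fully integral, since it has an edge of non-integer slope. So telescoping polytopes in general position that are not fully integral exist in every dimension $d \ge 4$.

It remains to prove Theorem \ref{magic}. Let $I_j$ be the number of interior lattice points of $\pi_j(P)$, with $I_0 = 1$.

\begin{lem}\label{growth}
If $P$ is $k$-integral with $k \le d-1$, then $I_j \ge (d-j)I_{j-1}$ for $1 \le j \le k$.
\end{lem}

\begin{proof}
A linear function that is nonconstant on every edge of an $r$-polytope takes at least $r+1$ values on its vertices. Indeed, it has its maximum at a single vertex, and we can apply induction to a facet that misses this vertex.

Let $y$ be an interior lattice point of $\pi_{j-1}(P)$. By Lemma \ref{slices}, $P_y$ is an integral polytope of dimension $d-j+1$, and $\tau$ is nonconstant on its edges. So at least $d-j$ integers $t$ lie strictly between the minimum and the maximum of $\tau$ on $P_y$. Each of them gives an interior lattice point $(y,t)$ of $\pi_j(P)$.
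\end{proof}

\begin{proof}[Proof of Theorem \ref{magic}]
For $j \le k$, the polytope $\pi_j(P)$ is fully integral. By Theorem \ref{main}, its Ehrhart polynomial is $\sum_{l \le j} e_l(P)m^l$. Reciprocity gives $I_j = \sum_{l \le j} (-1)^{j-l} e_l(P)$, so $e_j(P) = I_j + I_{j-1}$, with $I_{-1} = 0$. Substituting $x = m/(1+m)$, we get
$$\sum_i a_i(P) x^i = \sum_j e_j(P)\, x^j(1-x)^{d-j} \equiv \sum_{j \le k} I_j\, x^j (1-x)^{d-1-j} \pmod{x^{k+1}}.$$
Put $J_0 = 1$ and $J_l = I_l - (d-l)I_{l-1}$ for $1 \le l \le k$. These numbers are nonnegative by Lemma \ref{growth}, and $I_j = \sum_{l \le j} J_l\, (d-1-l)!/(d-1-j)!$. Hence, for $i \le k$,
\begin{align*}
a_i(P) &= \sum_{j \le i} (-1)^{i-j} \binom{d-1-j}{i-j} I_j = \sum_{l \le i} J_l \frac{(d-1-l)!}{(d-1-i)!} \sum_{s=0}^{i-l} \frac{(-1)^s}{s!} \\
&= \sum_{l \le i} J_l \binom{d-1-l}{i-l} D_{i-l}.
\end{align*}
Every term is nonnegative, and the term $l = 0$ is the stated bound.

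If $P$ is fully integral, this covers all $i \le d-1$, and $a_d(P) = (-1)^d i(P,-1) = I_d \ge 0$. Real-rootedness follows from Br\"and\'en's theorem. Since the $h^*$-vector is nonnegative, Newton's inequalities then give log-concavity and unimodality.
\end{proof}

\section{Examples and Question}
Our first example is a polytope to which Theorem \ref{main} applies, but which is not $2$-integral in any lattice basis.

\begin{ex}
Let $P$ be the $4$-simplex with vertices
$$(0,0,0,0), \quad (1,0,0,0), \quad (0,1,0,0), \quad (1,1,2,0), \quad (2,3,0,12).$$
Under $\pi_2$, each triangle containing the fourth vertex has area $\frac12$ or $1$. Each triangle containing the fifth has area $\frac12$, $1$, $\frac32$ or $2$. It follows that all $2$-faces are affinely integral, so $e_2(P) = \vol_2(\pi_2(P)) = \frac52$. Indeed, the $h^*$-vector of $P$ is $(1,4,15,4,0)$, and
$$i(P,m) = m^4 + \tfrac73 m^3 + \tfrac52 m^2 + \tfrac{13}{6} m + 1.$$
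The first three vertices span a triangle with primitive edges. If $P$ were $1$-integral in some lattice basis, the first coordinate would change by $\pm 1$ along each of these three edges, which is impossible.
\end{ex}

\begin{ex}
The tetrahedron $P = \conv\{(0,0,0), (1,0,0), (2,1,0), (3,3,3)\}$ is in general position, and its facets are affinely integral. Exactly two edges $E$ are not, namely those over the diagonals of the quadrilateral $\pi(P)$. Both have $q_E = 2$, $c(E) = -2$ and $\vol_1(\pi_1(E)) = 2$. By Proposition \ref{lead}, the error in \eqref{rec} is
$$\tfrac{1}{12} \cdot 2 \cdot (-2) \cdot \tfrac34 \cdot 2\, m = -\tfrac12 m.$$
This agrees with $i(P,m) = \frac12 m^3 + 2m^2 + \frac52 m + 1$ and $i(\pi(P),m) = 2m^2 + 3m + 1$.
\end{ex}

\begin{ex}
General position cannot be dropped from Theorem \ref{parity}(ii) or Theorem \ref{class}(i). The triangle with vertices $(0,0)$, $(2,0)$, $(0,1)$ has Ehrhart polynomial $m^2 + 2m + 1$. So it is telescoping, although two of its edges are not affinely integral.
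\end{ex}

\begin{ex}
The cyclic polytope on four consecutive integers in $\R^3$ has $(I_0, \dots, I_3) = (1,2,2,0)$. So its Ehrhart polynomial is $(1+m)^3 + m^2(1+m)$, and all the bounds of Theorem \ref{magic} are equalities. The unimodular triangle is $0$-integral and has $a_1 = -\frac12$, so the range $i \le k$ cannot be extended in general.
\end{ex}

We do not claim that the bounds of Theorem \ref{magic} are sharp for $d \ge 4$. For instance, the cyclic $4$-simplex on consecutive integers has $a_2 = 4$, while the bound is $3$. This suggests the following.

\begin{ques}
Among all fully integral $d$-polytopes, does the cyclic simplex on $d+1$ consecutive integers minimize every coefficient $a_i(P)$?
\end{ques}

\end{document}
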